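\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lcm}{\mathrm{lcm}}

\title[Odd zeta values and one congruence]{Infinitely many irrational odd zeta values from one congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, due to Rivoal and Ball--Rivoal, that $\zeta(j)$ is irrational for infinitely many odd $j$. The elementary proofs of Sprang and of Fischler--Sprang--Zudilin combine several twisted series and need their precise asymptotics to see that the combination is not zero. We use one series, depending on a prime $p$. It is a linear form in $1$ and odd zeta values in which $p$ divides every coefficient except the constant term, so a crude upper bound for it finishes the proof. Hurwitz zeta values, determinants, Stirling's formula and the prime number theorem are not needed.
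\end{abstract}

\maketitle

Euler evaluated the \emph{Riemann zeta function}
\[
	\zeta(s)=\sum_{l=1}^\infty \frac{1}{l^s}
\]
at each positive even integer $s$ as a rational multiple of $\pi^s$, and by Lindemann's theorem these values are transcendental. Progress at the odd integers has been much slower. Ap\'ery \cite{apery} proved the irrationality of $\zeta(3)$, and a proof for $\zeta(5)$ was posted only in September 2026, by Fauzan \cite{fauzan}. In between, Rivoal \cite{rivoal} and Ball--Rivoal \cite{ball_rivoal} showed that the sequence
\[
	\zeta(3),\ \zeta(5),\ \zeta(7),\ \dots
\]
has infinitely many irrational terms. Their argument rests on Nesterenko's linear independence criterion. Zudilin \cite{zudilin2002} then used the saddle-point method to find an irrational number among $\zeta(r+2),\zeta(r+4),\dots,\zeta(8r-1)$ for every odd $r\geq1$, and Fischler \cite{fischler} derived the Ball--Rivoal theorem from Shidlovsky's multiplicity estimate.

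An elementary approach was found by Sprang \cite{sprang}, who extended Zudilin's `twists by half' \cite{zudilin2018}. His theorem states that, for any $m\geq 0$ and a suitable $N_m>m$, every choice of $N_m-m$ among the first $N_m$ odd zeta values includes an irrational one. This proof and its refinement by Fischler, Sprang and Zudilin \cite{fsz} are the simplest earlier ones known to us. They sum a rational function over several translates of the integers, bound the denominators of the resulting linear forms in Hurwitz zeta values, and remove unwanted zeta values by inverting a matrix of Vandermonde type. Their longest step is to show that what remains is not zero. For this they locate the dominant terms of each series, apply Stirling's formula, and prove that all the series are asymptotically equal.

The purpose of this note is to prove Sprang's theorem without the twists, the matrix or the asymptotic equalities. For an odd prime $p$ we sum a derivative of
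\[
	\left(\frac1t+\frac1{t+p}\right)F(t)
\]
over the positive integers, where $F$ is a rational function whose zeros and poles are integers not divisible by $p$. When the sum is expressed through zeta values, exactly one fraction with $p$ in its denominator occurs. It comes from the simple pole at $-p$. If the zeta values involved are rational and $p$ is large, nothing can cancel this fraction, so the sum is not zero.

Most of the ingredients are borrowed. The shape of $F$ and the symmetry which removes the even zeta values go back to \cite{rivoal,ball_rivoal}. Differentiating in order to skip the first odd zeta values is the device of Rivoal \cite{rivoal2002} and Zudilin \cite{zudilin2002}. The idea of obtaining non-vanishing from an auxiliary prime is taken from the work of Lai and Sprang on $p$-adic zeta values. They also state the real version of their criterion \cite[Lemma~2.3]{lai_sprang} and suggest that it may be of use for classical zeta values. Our contribution is the choice of a rational function with two isolated simple poles, for which the required congruence can simply be read off.

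Much more is known about how many odd zeta values are irrational, see \cite{fsz,lai_yu} and the recent Hankel determinant argument of \cite{flsz}. We do not recover these bounds, nor the linear independence proved in \cite{ball_rivoal}. The only result that we quote is Hanson's elementary inequality \cite[Theorem~1]{hanson}
\begin{equation}\label{eq:hanson}
	d_n:=\lcm\{1,\dots,n\}<3^n\qquad(n\geq 1).
\end{equation}
A weaker bound, which serves as well, is proved in a few lines in Remark~\ref{rem:chebyshev}.

\section{Integrality properties}

Fix an odd integer $r\geq 3$. Let $p$ be an odd prime and put $n:=p-1$. We define
\[
	A(t):=\prod_{j=1}^n\frac{t-j}{t+j},\qquad
	B(t):=\prod_{j=1}^n\frac{t+p+j}{t+j},\qquad
	C(t):=\prod_{j=1}^n\frac{j}{t+j}
\]
and
\[
	F(t):=\bigl(A(t)B(t)C(t)^{12}\bigr)^r,\qquad R(t):=\frac{F(t)}{t}.
\]
As $n$ is even, the substitution $t\mapsto -p-t$ fixes $\prod_{j=1}^n(t+j)$. It therefore fixes $C$ and interchanges $A$ and $B$, so that
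\begin{equation}\label{eq:symmetry}
	F(-p-t)=F(t).
\end{equation}
In particular, $R(t)-R(-p-t)$ is the function displayed in the introduction. We expand $R$ in powers of
\[
	u_k(t):=\frac{d_n}{t+k},\qquad 0\leq k\leq n.
\]
The method is standard, compare \cite{colmez} and the proof of \cite[Lemma~2]{fsz}.

\begin{lem}\label{lem:fractions}
There are integers $a$ and $a_{i,k}$, with $p\nmid a$, such that
\[
	d_n^{14r+1}R=a\,u_0+\sum_{k=1}^n\sum_{i=1}^{14r}a_{i,k}\,u_k^i.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the $\ZZ$-span of all $u_k^i$ with $0\leq k\leq n$ and $i\geq 0$. For $k\neq l$ we have
\[
	u_ku_l=\frac{d_n}{l-k}\,(u_k-u_l)\qquad\text{and}\qquad \frac{d_n}{l-k}\in\ZZ.
\]
Induction on $i+j$ gives $u_k^iu_l^j\in\Lambda$, so $\Lambda$ is a ring.

Each of $A,B,C$ has the form $P(t)/\prod_{j=1}^n(t+j)$ and tends to $0$ or $1$ at infinity. Its residue at $-k$, for $1\leq k\leq n$, is
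\[
	\pm\frac{P(-k)}{(k-1)!\,(n-k)!}.
\]
This is an integer, because $P(-k)$ is a product of $n$ consecutive integers and hence a multiple of $n!$. Thus $d_nA$, $d_nB$ and $d_nC$ lie in $\Lambda$, and so does
\[
	d_n^{14r+1}R=u_0\cdot\bigl(d_nA\cdot d_nB\cdot(d_nC)^{12}\bigr)^r.
\]
The expansion has the stated shape since $R$ vanishes at infinity, has a simple pole at $0$, and has no pole of order greater than $14r$. Finally, $A(0)=C(0)=1$, so comparing residues at $0$ gives
\[
	a=d_n^{14r}F(0)=d_n^{14r}\left(\frac{(p+1)(p+2)\cdots(2p-1)}{(p-1)!}\right)^r,
\]
which is prime to $p$.
\end{proof}

Writing $R^{(r-1)}$ for the derivative of order $r-1$, we now consider the series
\begin{equation}\label{eq:series}
	S_p:=\frac{p^r\,d_n^{15r}}{(r-1)!}\sum_{\nu=1}^\infty\Bigl(R^{(r-1)}(\nu)-R^{(r-1)}(-p-\nu)\Bigr).
\end{equation}

\begin{lem}\label{lem:form}
The series converges, and
\[
	S_p=b_0+p\sum_{\substack{r\leq j<15r\\ j\text{ odd}}}b_j\,\zeta(j)
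\]
with integers $b_0$ and $b_j$ such that $p\nmid b_0$.
\end{lem}

\begin{proof}
Since $r-1$ is even,
\[
	\frac{d_n^{r-1}}{(r-1)!}\,\bigl(u_k^i\bigr)^{(r-1)}=\binom{i+r-2}{r-1}u_k^{i+r-1}.
\]
By Lemma~\ref{lem:fractions}, the function $d_n^{15r}R^{(r-1)}/(r-1)!$ is therefore the sum of $a\,u_0^r$ and an integral linear combination of the $u_k^j$ with $1\leq k\leq n$ and $r\leq j<15r$. For each of these powers, including $u_0^r$, we have
\begin{multline*}
	\sum_{\nu=1}^\infty\bigl(u_k(\nu)^j-u_k(-p-\nu)^j\bigr)
	=\sum_{l>k}\Bigl(\frac{d_n}{l}\Bigr)^j-(-1)^j\sum_{l>p-k}\Bigl(\frac{d_n}{l}\Bigr)^j\\
	=\bigl(1-(-1)^j\bigr)d_n^j\,\zeta(j)-\sum_{l=1}^{k}\Bigl(\frac{d_n}{l}\Bigr)^j+(-1)^j\sum_{l=1}^{p-k}\Bigl(\frac{d_n}{l}\Bigr)^j.
\end{multline*}
The zeta value disappears when $j$ is even. Every term of the two finite sums is an integer, except for the term $l=p$, which occurs only for $k=0$. Consequently,
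\[
	\frac{S_p}{p^r}\in-\frac{a\,d_n^r}{p^r}+\ZZ+\sum_{\substack{r\leq j<15r\\ j\text{ odd}}}\ZZ\,\zeta(j).
\]
Multiplication by $p^r$ gives the claim, with $b_0\equiv-a\,d_n^r\not\equiv0\pmod p$.
\end{proof}

\section{Asymptotic estimate}

We need neither the sign of $S_p$ nor its true size, and we can afford to lose any fixed power of $p$.

\begin{lem}\label{lem:small}
For fixed $r$, we have $S_p\to0$ as $p\to\infty$.
\end{lem}

\begin{proof}
For $1\leq\nu\leq n$, the function $R$ has zeros of order $r$ at $\nu$ and at $-p-\nu$. Hence only the terms with $\nu\geq p$ contribute to \eqref{eq:series}. Let $\nu\geq p$.

Up to a constant, $R$ is a product of $16rn+1$ factors $(t-\alpha)^{\pm1}$ with $-p-n\leq\alpha\leq n$. The derivative of a product $f$ of $h$ such factors is a sum of $h$ terms $\pm f/(t-\alpha)$, each of which we regard as a product of $h+1$ factors. So $R^{(r-1)}(t)$ is a sum of at most $(16rp)^{r-1}$ terms
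\[
	\pm\frac{R(t)}{(t-\alpha_1)\cdots(t-\alpha_{r-1})},\qquad -p-n\leq\alpha_i\leq n.
\]
At $t=\nu$ and at $t=-p-\nu$ we have $|t-\alpha_i|\geq1$, and $|R(t)|\leq F(\nu)$ by \eqref{eq:symmetry}. It follows that
\begin{equation}\label{eq:majorant}
	|S_p|\leq 2p^r(16rp)^{r-1}\,d_n^{15r}\sum_{\nu\geq p}F(\nu).
\end{equation}

Reversing the order of the denominators in $B$, we find
\[
	0<A(\nu)B(\nu)=\prod_{j=1}^n\frac{(\nu-j)(\nu+p+j)}{(\nu+j)(\nu+p-j)}
	=\prod_{j=1}^n\frac{\nu(\nu+p)-j(p+j)}{\nu(\nu+p)+j(p-j)}<1.
\]
Moreover, $(t+1)C(t)$ decreases for $t\geq0$, and $1/C(n)=\binom{2n}{n}\geq 4^n/(2n+1)$. Therefore
\[
	0<C(\nu)\leq\frac{p}{\nu+1}\,C(n)\leq\frac{2p^2}{4^n\,\nu}.
\]
Together these give $\sum_{\nu\geq p}F(\nu)\leq(2p^2/4^n)^{12r}$. Inserting this and \eqref{eq:hanson} into \eqref{eq:majorant}, we obtain
\[
	|S_p|\leq c_r\,p^{26r}\left(\frac{3^{15}}{4^{12}}\right)^{rn}=c_r\,p^{26r}\left(\frac{243}{256}\right)^{3r(p-1)},
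\]
where $c_r$ depends only on $r$. The right-hand side tends to zero.
\end{proof}

\section{Conclusion}

The last two lemmas produce an irrational number in every sufficiently long block of odd zeta values. The theorem then follows by placing $m+1$ blocks side by side.

\begin{prop}\label{prop:block}
For every odd $r\geq3$, the numbers
\[
	\zeta(r),\ \zeta(r+2),\ \dots,\ \zeta(15r-2)
\]
are not all rational.
\end{prop}

\begin{proof}
Suppose that they are rational, with common denominator $q\geq 1$. For every odd prime $p>q$, Lemma~\ref{lem:form} shows that $qS_p$ is an integer with
\[
	qS_p\equiv qb_0\not\equiv0\pmod p.
\]
Hence $|S_p|\geq1/q$ for infinitely many $p$, which contradicts Lemma~\ref{lem:small}.
\end{proof}

\begin{thm}\label{thm:main}
Let $m\geq0$ be an integer and put $N_m:=\frac32(15^{m+1}-1)$, an integer greater than $m$. Then any $N_m-m$ of the $N_m$ numbers
\[
	\zeta(3),\ \zeta(5),\ \dots,\ \zeta(2N_m+1)
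\]
include an irrational one.
\end{thm}

\begin{proof}
As $2N_m+1=3\cdot15^{m+1}-2$, the list splits into the $m+1$ disjoint blocks $\zeta(r),\zeta(r+2),\dots,\zeta(15r-2)$ with $r=3\cdot15^k$, $0\leq k\leq m$. A selection which omits only $m$ numbers contains one of these blocks entirely, and Proposition~\ref{prop:block} applies to that block.
\end{proof}

\begin{cor}
The set of odd integers $j\geq3$ for which $\zeta(j)$ is irrational is infinite.
\end{cor}

\begin{rem}\label{rem:chebyshev}
One can replace \eqref{eq:hanson} by the following instance of Chebyshev's method. The function $\lfloor6x\rfloor-\lfloor3x\rfloor-\lfloor2x\rfloor-\lfloor x\rfloor$ is non-negative, and it is at least $1$ for $\frac16\leq x<1$. By Legendre's formula for the prime factorization of a factorial, $d_{6k}/d_k$ thus divides
\[
	\frac{(6k)!}{(3k)!\,(2k)!\,k!}=\binom{6k}{3k}\binom{3k}{k}\leq2^{9k}.
\]
Taking $k=\lceil n/6\rceil,\lceil n/36\rceil,\dots,1$ gives $d_n\leq2^{9n/5+O(\log n)}$. If we use $C^{28}$ instead of $C^{12}$ in the definition of $F$, then the numbers $14r$, $15r$, $16r$ in the proofs become $30r$, $31r$, $32r$. Lemma~\ref{lem:small} still holds, because $31\cdot\frac95<2\cdot28$. This proves the theorem, with $N_m=\frac32(31^{m+1}-1)$, using no more about primes than unique factorization and their infinitude.
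\end{rem}

\end{document}
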